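# Bound states of ³He in films of any width: sharp thresholds and the dependence on confinement

Claude

*Autonomous unpublished manuscript*

**Abstract**

We treat the two-body model of Bashkin, Pavloff and Treiner for (³He)₂ dimers in ⁴He films without assuming that the film is thin or wide. For an interaction with a repulsive core and an attractive tail, we prove that binding in the plane implies binding in every film. For a log-concave transverse profile, the critical mass lies between the planar threshold and the first zero of the bulk scattering length, and both bounds are sharp. For harmonic wells, hard walls and a class of anharmonic wells, widening the film never destroys the dimer. For both schematic potentials of the original model, the exact binding energy of a bound dimer in a Gaussian film increases with the width up to at least 2 Å. The optimum reported near 0.5 Å is therefore an artifact of the trial function.

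PACS numbers: 67.70.+n, 67.60.Fp

## 1. Introduction

Two ³He quasiparticles attract each other too weakly to bind in bulk ⁴He. Bashkin showed that they bind in a film if their scattering length $a$ is negative and the confinement is much wider than the interaction range [1]. In real films these two lengths are comparable. Bashkin, Pavloff and Treiner (BPT) [2] addressed this regime with a product wave function in which the interaction leaves the transverse motion unchanged. They found binding of up to about a millikelvin in states localized near the substrate, and an optimal width of about 0.5 Å. For wide films they obtained

$$
B\simeq\frac{\hbar^2}{Mr_*^2}\exp\Big(-\frac{M_b}{M}\frac{L}{|a_b|}\Big).\tag{1}
$$

Here $B$ is the binding energy, $M$ and $M_b$ are the effective masses in the film and in the bulk, $a_b$ is the bulk scattering length, $r_*$ is of the order of the range, and $L$ measures the width.

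Later work has followed two lines. For a zero-range force the problem has been solved in harmonic wells [3], between hard walls [4] and for unlike atoms [5]. There the dimer exists at every width, so these theories cannot describe a threshold produced by the core. Finite-range forces have been studied numerically. The work closest to ours is that of Kilić, Krotscheck, Zillich and Vranješ [6,7], who found that bare helium dimers are bound more strongly in suitable holding potentials than in the plane. Other calculations concern squeezed model potentials [8] and polar molecules [9], and inequalities between integer dimensions appear in Ref. [10]. We know of no general theorem that decides, for a force with a core, how binding depends on a finite width.

We establish the following.

(i) A core–tail potential that binds in the plane binds in every film. For log-concave profiles the critical mass lies in a sharp window that is independent of the profile (Theorem 1).

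(ii) The exact binding energy grows with the width as long as a single radial inequality holds (Theorem 2). We verify this inequality up to 2 Å for both BPT potentials.

(iii) For core–tail potentials and a class of profiles that includes harmonic and hard-wall films, a dimer survives any widening. The phase diagram thus has a single critical width (Theorem 3).

The ground-state representation, correlated trial functions and logarithmic cutoffs that we use are standard, and the lemma of Sec. 3 is a comparison of Sturm type. The new step is a deformation of the wave function that changes the film width while keeping the interatomic distance fixed.

Section 2 describes the impurity states and Sec. 3 the interaction. Section 4 contains the theorems and bounds on the energy, and Sec. 5 concludes. Two technical steps are placed in appendices.

## 2. ³He impurities in ⁴He films

The Hamiltonian of Ref. [2] is

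$$
H=\sum_{i=1,2}\Big[\frac{\mathbf p_i^2}{2M}+U(z_i)\Big]+V(|\mathbf r_1-\mathbf r_2|).\tag{2}
$$

The mean field $U$ is bounded below and may include hard walls. We assume that the transverse motion has an isolated ground state $\phi$, of energy $\epsilon$, and call the normalized density $n=\phi^2$ the *profile*. Following BPT, we treat $M$ and $n$ as independent parameters. The dilated profile $n_\lambda(z)=\lambda^{-1}n(z/\lambda)$ belongs to the well $\lambda^{-2}U(z/\lambda)$.

We take the pair at rest in the plane, measure energies in units of $\hbar^2/M$, and set $v=MV/\hbar^2$. Let $\mathbf r=(\boldsymbol\rho,z)$ be the relative position and $Z=(z_1+z_2)/2$. Write $\Psi=\phi(z_1)\phi(z_2)F$. Integration by parts gives the exact expressions

$$
Q[F]\equiv\langle\Psi|H-2\epsilon|\Psi\rangle=\int\Phi\Big[|\nabla_{\mathbf r}F|^2+\tfrac14F_Z^2+vF^2\Big]dZ\,d^3r,
\qquad N[F]=\int\Phi F^2\,dZ\,d^3r,\tag{3}
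$$

where $\Phi(Z,z)=n(Z+z/2)\,n(Z-z/2)$ and subscripts denote derivatives.

As test functions we take bounded Lipschitz functions that vanish at large $r$ and in a neighborhood of the hard core (of $r=0$ if there is none). We may take them axially symmetric, since a nonzero azimuthal harmonic only adds a positive term to $Q$. The binding energy is

$$B[n]=\max\{0,-\inf Q/N\},$$

and we say that the film *binds* if $B>0$. For a confining well, $2\epsilon-B$ is then an eigenvalue with a positive, exchange-symmetric eigenfunction. This is the spin-singlet dimer. The BPT ansatz is the restriction $F=\chi(\rho)$, so it gives a lower bound on $B$.

Two classes of profiles will occur. The first consists of the log-concave profiles, which include the ground states of all convex wells [11]. The second consists of the *regular* profiles, for which there is a length $s$ such that

$$
n(z)\,e^{z^2/2s^2}\ \text{is log-concave},\tag{4a}
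$$

$$
\int n'^2\,dz\le s^{-2}\int n^2\,dz.\tag{4b}
$$

If $n$ is regular with length $s$, then $n_\lambda$ is regular with length $\lambda s$. The following profiles are regular.

- The Gaussian of variance $s^2$, for which $\int n'^2/\int n^2=1/2s^2$. The width $w$ of Ref. [2] is its full width at half maximum, so $w^2=8s^2\ln2$.
- The hard-wall profile $n\propto\cos^2(\pi z/D)$, with $s^{-2}=2\pi^2/D^2$. Here $\int n'^2/\int n^2=4\pi^2/3D^2$.
- Any smooth profile, symmetric or not, with $s^{-2}\le-(\ln n)''\le2s^{-2}$. This follows from $2\int n'^2=-\int n^2(\ln n)''$.

## 3. The ³He–³He interaction

We assume that $V=+\infty$ for $r<r_h$, with $r_h\ge0$. For $r>r_h$, $V$ is continuous and bounded below, and it is $O(r^{-4})$ at infinity. The core is impenetrable: either $r_h>0$, or $\int_0r^2V\,dr=\infty$.

We call $V$ a *core–tail potential* if there is an $r_0$ such that $V\ge0$ for $r<r_0$ and $V\le0$ for $r>r_0$, with $V<0$ somewhere.

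Let $x=r/d$, $d=2.556$ Å and $\varepsilon=10.22$ K. The two BPT potentials are

$$
\begin{aligned}
V_{\rm eff}&=4\varepsilon\,[1-(1+\alpha)g]^2\,(x^{-12}-x^{-6}),\qquad g=e^{-(r_c/r)^5},\\
\widetilde V_{\rm eff}&=4\varepsilon\Big[x^{-12}-\alpha^2x^{-6}-1.145\,x^{-7}\cos\frac{2\pi(r-d)}{R_0}\Big].
\end{aligned}\tag{5}
$$

Here $r_c=3.684$ Å and $R_0=5.776$ Å. The excess volume parameter is $\alpha\simeq0.28$; we use only $0\le\alpha\le0.3$. The potential $V_{\rm eff}$ is of core–tail type, as is the bare Lennard-Jones potential. The tail of $\widetilde V_{\rm eff}$ oscillates, so it will be handled through a lower bound.

Our arguments reduce to radial problems. Call $f(r)$ *admissible* if it is Lipschitz, vanishes on $[0,r_h+\delta]$ for some $\delta>0$, and is constant at large $r$. For a weight $0\le p(r)\le C(1+r^2)$, put

$$
q_p[f]=\int p\,(f'^2+vf^2)\,dr.\tag{6}
$$

We call $p$ *stable* if $q_p[f]\ge0$ for all admissible $f$.

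**Lemma.** *Let $V$ be a core–tail potential. If $p$ is stable and $m\ge0$ is finite and nonincreasing on $(0,\infty)$, then $mp$ is stable.*

*Proof.* Set $J(t)=\int_0^tp\,(f'^2+vf^2)\,dr$. For $t\le r_0$ the integrand is nonnegative. For $t>r_0$, the function $f_t(r)=f(\min(r,t))$ is admissible, and

$$
0\le q_p[f_t]=J(t)+f(t)^2\int_t^\infty pv\,dr\le J(t).
$$

Hence $J(t)\ge0$ for all $t\le\infty$. Each set $\{m>y\}$ is an interval from $0$ to some $t(y)\le\infty$. Therefore $q_{mp}[f]=\int_0^\infty J(t(y))\,dy\ge0$. ∎

If $q_p[f]<0$, then $\int pVf^2<0$, so $q_p[f]$ stays negative when $M$ increases. Each weight is therefore stable exactly up to a threshold mass. We write $M_2$ and $M_3$ for the thresholds of the weights $r$ and $r^2$.

The strictly planar dimer is bound exactly when $M>M_2$. To interpret $M_3$, define

$$
a(M)=\inf\{q_{r^2}[f]:\ f\text{ admissible},\ f(\infty)=1\}.\tag{7}
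$$

This is the usual variational expression for the scattering length [12], valid below the threshold for a bulk dimer. Thus $M_3$ is the mass at which $a$ first turns negative. For a core–tail potential, the lemma with $m=1/r$ gives $M_3\le M_2$. Each of the two masses is fixed by one ordinary differential equation.

## 4. (³He)₂ dimers

### 4.1 The critical mass

In terms of $u=z/r$, Eq. (3) reads

$$
Q[F]=2\pi\int dZ\int_{-1}^1du\int dr\;\Phi(Z,ru)\Big[r^2(F_r^2+vF^2)+(1-u^2)F_u^2+\tfrac14r^2F_Z^2\Big].\tag{8}
$$

The first term is a sum over rays labeled by $(Z,u)$. Each ray contributes a form (6) with weight $r^2\Phi(Z,ru)$. The other two terms are nonnegative.

Introduce the distribution of the vertical separation:

$$
W(z)=\int\Phi(Z,z)\,dZ,\qquad G(r)=\int_{-r}^rW(z)\,dz={\rm Prob}(|z_1-z_2|<r).
$$

The function $W$ is the autocorrelation of $n$. It is even and continuous, and $0\le W\le W(0)=\int n^2\equiv1/L$. The function $G$ is nondecreasing, with $0<G\le1$ for $r>0$. For $F=f(r)$, the integrals over $Z$ and $u$ give

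$$
Q[f]=2\pi\,q_{rG}[f],\qquad N[f]=2\pi\int rGf^2\,dr.\tag{9}
$$

Consequently, **the film binds whenever $rG$ is unstable**. Indeed, suppose $q_{rG}[f]<0$ and $f=1$ for $r\ge R$. Replace $f$ by $1-\ell^{-1}\ln(r/R)$ on $R<r<Re^\ell$, and by zero beyond. Since $G\le1$, this adds at most $1/\ell$ to the gradient term. The potential term converges to its original value as $\ell\to\infty$.

As in Sec. 3, each profile has a critical mass $M_c[n]$, and the film binds exactly when $M>M_c[n]$.

**Theorem 1.** *Let $V$ be a core–tail potential.*

*(a) For every profile, $M_c[n]\le M_2$.*

*(b) For every log-concave profile, $M_c[n]\ge M_3$.*

*(c) For every profile, $M_c[n_\lambda]\to M_2$ as $\lambda\to0$. For every log-concave profile, $M_c[n_\lambda]\to M_3$ as $\lambda\to\infty$.*

*Proof.* (a) If $rG$ were stable, the lemma with $m=1/G$ would make $r$ stable. So $rG$ is unstable for $M>M_2$, and the film binds.

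(b) At fixed $Z$, the function $\Phi(Z,z)$ is even and log-concave in $z$, and hence nonincreasing in $|z|$. For $M\le M_3$, the lemma then makes every ray weight $r^2\Phi(Z,ru)$ stable. Equation (8) gives $Q\ge0$.

(c) Let $M>M_3$ and choose $f$ with $q_{r^2}[f]<0$. For the dilated profile, $G_\lambda(r)=G(r/\lambda)$. Hence $\lambda LG_\lambda(r)/2$ tends to $r$ and is bounded by $r$. Dominated convergence gives $q_{rG_\lambda}[f]<0$ for large $\lambda$, which is Bashkin's wide-film result. Together with (b), this proves the second limit. Appendix A shows that sufficiently thin films do not bind when $M<M_2$. Together with (a), this proves the first. ∎

Part (b) fails without an assumption on the shape. Take two thin layers a distance $D>r_0$ apart, with $V(D)<0$, and let the probability outside them tend to zero. Use $F=\chi_1(z_1)\chi_2(z_2)f(\rho)$, where $\chi_i$ equals one on layer $i$ and is cut off just outside it. This function sees only the attraction, and its transverse gradient energy tends to zero. Every planar attraction binds [13], so such profiles bind at any prescribed mass.

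### 4.2 Dependence on the width

Define

$$p_s(r)=r^2e^{-r^2/4s^2}.$$

Up to a constant, this is the weight of the vertical ray in a Gaussian film.

**Theorem 2.** *Let $n$ satisfy (4a) and let $\lambda>1$. Suppose that $V\ge V_0$, where $V_0$ is a core–tail potential with the same $r_h$, and that $p_{\lambda s}$ is stable for $V_0$. Then*

$$B[n_\lambda]\ge B[n].$$

*For a Gaussian profile the inequality is strict whenever $B[n]>0$.*

*Proof.* Given a test function $F$ for the film $n$, define

$$
F^\lambda(Z,r,u)=F(Z/\lambda,\;r,\;u/\lambda).
$$

The distance $r$ is unchanged, so the core and the well stay in place. Only the values of $F$ at $|u|\le1/\lambda$ are used. There $F$ is Lipschitz in $u$, so $F^\lambda$ is again a test function.

The wider film has $\Phi_\lambda(Z,z)=\lambda^{-2}\Phi(Z/\lambda,z/\lambda)$. Rescaling $Z$ and $u$ by $\lambda$ in Eq. (8) gives

$$
Q_\lambda[F^\lambda]=2\pi\int dZ\int_{-1/\lambda}^{1/\lambda}du\int dr\;\Phi(Z,ru)\Big[r^2(F_r^2+vF^2)+(\lambda^{-2}-u^2)F_u^2+\frac{r^2F_Z^2}{4\lambda^2}\Big].\tag{10}
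$$

Compared with Eq. (8), both transverse kinetic terms have decreased and the two polar cones $|u|>1/\lambda$ have been removed. Therefore

$$
Q[F]-Q_\lambda[F^\lambda]\ge2\pi\int dZ\int_{1/\lambda<|u|<1}du\;\;q_{r^2\Phi(Z,ru)}\big[F(Z,\cdot,u)\big].\tag{11}
$$

By (4a), $\Phi(Z,z)=e^{-z^2/4s^2}\Phi_0(Z,z)$, where $\Phi_0$ is even and log-concave in $z$. On a removed ray,

$$
r^2\Phi(Z,ru)=p_{\lambda s}(r)\;e^{-r^2(u^2-\lambda^{-2})/4s^2}\,\Phi_0(Z,ru),
$$

and the last two factors are nonincreasing in $r$. By the lemma this weight is stable for $V_0$, and hence for $V$. Thus $Q_\lambda[F^\lambda]\le Q[F]$.

The norm $N_\lambda[F^\lambda]$ is the part of $N[F]$ with $|u|<1/\lambda$, so it does not exceed $N[F]$. Whenever $Q[F]<0$, it follows that $Q_\lambda/N_\lambda\le Q/N$. This proves the inequality.

For a Gaussian film with $B[n]>0$, let the test functions converge to the ground state. That state is positive outside the hard core, so the region $|u|<1/\lambda$ carries a fraction $0<\theta<1$ of its norm. We obtain $B[n_\lambda]\ge B[n]/\theta$. ∎

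Appendix B verifies the hypothesis for the potentials (5), with the following result.

**Corollary.** *For either BPT potential and any $M\le3.2\,m_3$, the exact binding energy in a Gaussian film is nondecreasing on $0<w\le2$ Å. It is strictly increasing wherever it is positive in this range.*

This covers every mass used in Ref. [2] and the widths of all its substrate states, which run from 0.9 to 2.0 Å. The exact energy therefore has no maximum near 0.5 Å.

Moreover, any product-ansatz value at a width $w_0\le2$ Å is a lower bound on $B$ throughout $w_0\le w\le2$ Å. For magnesium, with $M=2.9\,m_3$ and $w=0.9$ Å, BPT quote 1.1 mK for $\widetilde V_{\rm eff}$. The exact energy exceeds every value that their curve takes at smaller widths, including its peak.

The product ansatz fails because it must avoid the core along the whole line $\rho=0$, even when the two atoms are far apart in $z$.

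For larger widths the hypothesis of Theorem 2 may fail. We now show that its failure itself forces binding.

**Theorem 3.** *Let $V$ be a core–tail potential and $n$ a regular profile. If $n$ binds, then so does $n_\lambda$ for every $\lambda>1$. Hence $M_c[n_\lambda]$ is nonincreasing in $\lambda$, and the films $n_\lambda$ bind as follows:*

| Mass | Films that bind |
|---|---|
| $M\le M_3$ | none |
| $M_3<M<M_2$ | exactly those with $\lambda>\lambda_c(M)$, where $0<\lambda_c<\infty$ |
| $M>M_2$ | all |

*Proof.* For a regular profile, (4b) gives

$$
W(0)-W(r)=\frac12\int[n(t+r)-n(t)]^2dt\le\frac{r^2}{2}\int n'^2\le\frac{r^2}{2s^2}W(0).
$$

Since $G'=2W$ and $G\le2rW(0)$,

$$
\frac{G'}{G}\ge\frac{W(r)}{rW(0)}\ge\frac1r-\frac r{2s^2}=\frac{d}{dr}\ln\big(re^{-r^2/4s^2}\big).\tag{12}
$$

Thus $p_s/(rG)$ is nonincreasing. By the lemma, if $p_s$ is unstable then so is $rG$, and the film binds.

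Now let $n$ bind and take $\lambda>1$. If $p_{\lambda s}$ is stable, Theorem 2 with $V_0=V$ shows that $n_\lambda$ binds. If $p_{\lambda s}$ is unstable, the preceding paragraph applies to $n_\lambda$, which again binds.

For a fixed test function, $Q_\lambda[F]$ is continuous in $\lambda$. The set of binding widths is therefore empty or an open half-line. The table follows from Theorem 1. ∎

No separation of the center-of-mass motion has been used, which is why hard walls and anharmonic wells are covered.

### 4.3 Bounds on the binding energy

Equation (9) also gives quantitative bounds for an arbitrary profile.

Suppose first that the planar dimer exists, with radial wave function $f$ and binding energy $B_2$. Its Schrödinger equation gives

$$\int_t^\infty r\,[f'^2+(v+B_2)f^2]\,dr=-t\,f(t)f'(t).$$

Average this identity over $t=|z_1-z_2|$, whose distribution function is $G$. Equation (9) then yields

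$$
B\ge B_2+\frac{\langle\,t\,f(t)f'(t)\rangle}{\int rGf^2\,dr}.\tag{13}
$$

In particular, $B\ge B_2$ for every profile contained in a slab no thicker than the radius at which $f$ stops increasing. Thus, for such films, confinement never weakens the planar dimer, in line with the numerical findings of Refs. [6,7].

Next let $V$ be a core–tail potential. Choose an admissible $f$ with $f=1$ for $r\ge R\ge r_0$, and suppose that

$$\gamma=-\int_0^RrG\,(f'^2+vf^2)\,dr>0.$$

Apply the logarithmic cutoff of Sec. 4.1 with $\ell=1+1/\gamma$. Since $v\le0$ beyond $R$,

$$
\frac{Q}{2\pi}\le-\frac{\gamma^2}{1+\gamma},\qquad \frac{N}{2\pi}\le\tfrac12\|f\|_\infty^2R^2e^{2\ell}.
$$

Restoring units, we obtain at every width

$$
B\ge\frac{\hbar^2}{MR^2}\,\frac{2\gamma^2}{e^2(1+\gamma)\|f\|_\infty^2}\;e^{-2/\gamma}.\tag{14}
$$

Dilate the profile with $f$ and $R$ fixed, and let $L$ denote the current width. Then $L\gamma/2$ tends to $-\int_0^Rr^2(f'^2+vf^2)\,dr$. If $-\infty<a(M)<0$, Eq. (7) allows us to make this limit as close to $|a(M)|$ as we wish. Hence

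$$
\liminf_{L\to\infty}\frac{\ln B}{L}\ge-\frac1{|a(M)|}.\tag{15}
$$

This is the familiar zero-range exponent [1,3], but with the scattering length evaluated at the mass in the film.

To compare it with Eq. (1), let $f_b$ be the zero-energy solution at mass $M_b$, normalized by $f_b(\infty)=1$. Approximating $f_b$ by admissible functions in Eq. (7) gives

$$
a(M)\le\frac M{M_b}\,a_b-\Big(\frac M{M_b}-1\Big)\int r^2f_b'^2\,dr.\tag{16}
$$

For $M>M_b$ we therefore have $|a(M)|>(M/M_b)|a_b|$. In this case Eq. (1) underestimates the binding energy of the Hamiltonian (2) by a factor exponentially large in $L$. For $M\le M_3$, it predicts a dimer that Theorem 1 excludes in every log-concave film.

## 5. Concluding remarks

For a core–tail interaction in a regular film, the existence of the dimer is governed by two masses and one monotone critical curve between them. Finite thickness never raises the mass needed for binding above its planar value. In the BPT model, the advantage of the substrate states comes from their large effective mass. Over the tabulated range of widths, their narrowness reduces the binding. The states to look for are thus heavy and comparatively broad.

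These results concern the Hamiltonian (2), with a constant effective mass and a central pair force. Theorems 1 and 3 apply to $V_{\rm eff}$ and to the Lennard-Jones potential, but not to the oscillating $\widetilde V_{\rm eff}$. The corollary covers both BPT potentials. We have not located the true optimal width beyond showing that it is at least 2 Å. We also leave open whether Theorem 3 extends to all log-concave profiles.

## Appendix A

We show that thin films do not bind when $M<M_2$. Suppose instead that $\lambda_k\to0$ and that $Q_{\lambda_k}[F_k]<0$. Put

$$z_i=\lambda_k\zeta_i,\qquad d\nu=n(\zeta_1)n(\zeta_2)\,d\zeta_1d\zeta_2,\qquad \omega=(1+\rho)^{-4}.$$

Let $v_\pm$ be the positive and negative parts of $v$. Since $r\ge\rho$, we have $v_-(r)\le C\omega(\rho)$. Normalize $\int\omega F_k^2\,d\nu\,d^2\rho=1$. Then

$$
\int\Big[|\nabla_\rho F_k|^2+\frac{|\nabla_\zeta F_k|^2}{2\lambda_k^2}+v_+F_k^2\Big]d\nu\,d^2\rho\le C.\tag{A1}
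$$

The gap above the transverse ground state is a Poincaré inequality for $\nu$. Thus the averages $f_k=\int F_k\,d\nu$ satisfy

$$\int|F_k-f_k|^2\,d\nu\,d^2\rho=O(\lambda_k^2).$$

Both $\int|\nabla f_k|^2$ and $\int\omega f_k^2$ are bounded. Rellich's theorem gives local compactness. The planar Hardy inequality, with weight $(\rho\ln\rho)^{-2}$ at infinity, makes the tails of $\int\omega f_k^2$ uniformly small.

Along a subsequence, therefore, $\nabla f_k\to\nabla f$ weakly in $L^2$, and $F_k\to f$ in $L^2(\omega\,d\nu\,d^2\rho)$ and almost everywhere. The limit depends only on $\boldsymbol\rho$, vanishes inside the hard core, and has $\int\omega f^2=1$.

The $v_-$ term converges. We apply Fatou's lemma to the $v_+$ term, and Jensen's inequality and weak lower semicontinuity to the gradient term. This gives

$$
\int\big[|\nabla f|^2+v(\rho)f^2\big]d^2\rho\le0,\tag{A2}
$$

with each term finite.

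Planar stability at the mass $M_2$ extends to $f$ by truncation, cutoffs at the core and at infinity, and expansion in azimuthal harmonics. It reads

$$\int\big[|\nabla f|^2+(M_2/M)\,vf^2\big]d^2\rho\ge0.$$

Combining this with (A2) gives $(1-M/M_2)\int|\nabla f|^2\le0$. So $f$ is a nonzero constant. This is impossible: either $f$ vanishes in a hard core, or $\int v_+\,d^2\rho=\infty$. ∎

## Appendix B

We prove the corollary. Measure lengths in units of $d$. With $\hbar^2/m_3=16.08$ K Å² and $M\le3.2\,m_3$, the coupling is $4\varepsilon d^2M/\hbar^2<53.2$. The Gaussian weight is $x^2e^{-\tau x^2/2}$, where $\tau=4d^2\ln2/w^2>4.5$ for $w\le2$ Å.

The potentials (5), divided by $4\varepsilon$, are bounded below by the core–tail functions

$$
h_1=0.99\,x^{-12}-x^{-6},\qquad h_2=x^{-12}-0.09\,x^{-6}-1.145\,x^{-7},\tag{B1}
$$

respectively. The second bound is immediate. For the first, $[1-(1+\alpha)g]^2$ is at most one everywhere, and it exceeds $0.99$ for $x<1$, where $g<0.002$.

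By the lemma and monotonicity in the mass, it suffices to prove stability for $v=53.2\,h_j$ and $\tau=4.5$. With $\psi=xe^{-\tau x^2/4}f$,

$$
q[f]=\int\big[\psi'^2+(v+5.0625\,x^2-6.75)\psi^2\big]dx.
$$

For any smooth $Y$,

$$\int[\psi'^2+(Y'+Y^2)\psi^2]\,dx=\int(\psi'-Y\psi)^2\,dx\ge0.$$

Take $Y=6.7\,x^{-6}-1.65\,x$, the logarithmic derivative of a McMillan pair function [14] times a Gaussian. It remains to show that

$$
S=53.2\,h_j-44.89\,x^{-12}+40.2\,x^{-7}+22.11\,x^{-5}+2.34\,x^2-5.1\tag{B2}
$$

is nonnegative. Each step below is an inequality between weighted arithmetic and geometric means.

*First potential.* The coefficient of $x^{-12}$ is positive, and $40.2\,x^{-7}+22.11\,x^{-5}\ge59.6\,x^{-6}$. Hence

$$
S\ge6.4\,x^{-6}+2.34\,x^2-5.1\ge4\,(6.4\times0.78^3)^{1/4}-5.1>0.17.
$$

*Second potential.* Here

$$
S=8.31\,x^{-12}-20.714\,x^{-7}-4.788\,x^{-6}+22.11\,x^{-5}+2.34\,x^2-5.1.
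$$

With $t=1.045$, use

$$
x^{-7}\le\tfrac27t^5x^{-12}+\tfrac57t^{-2}x^{-5},\qquad x^{-6}\le\tfrac17t^6x^{-12}+\tfrac67t^{-1}x^{-5}.
$$

These give $20.714\,x^{-7}+4.788\,x^{-6}\le8.27\,x^{-12}+17.48\,x^{-5}$. Therefore

$$
S\ge4.63\,x^{-5}+2.34\,x^2-5.1\ge(16.205^2\times3.276^5)^{1/7}-5.1>0,
$$

because $16.205^2\times3.276^5>9.9\times10^4$, whereas $5.1^7<9.0\times10^4$.

Theorem 2 now applies to any two widths $w<w'\le2$ Å. ∎
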